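\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\textsc{Rev}}
\newcommand{\SRev}{\textsc{SRev}}
\newcommand{\Bdc}{\textsc{BdcRev}}

\title{A 1/2.46-Guarantee for Bundling or Separate Sales,\\ with or without Production Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm sells several items to one customer whose valuations are additive and independent. Ma and Simchi-Levi (2021) showed that, whatever the production costs, either separate sales or Pure Bundling with Disposal for Cost (PBDC) earns at least $1/5.2$ of the optimal profit. For costless items, where PBDC is ordinary bundling, Huang (2026) recently raised the guarantee to $1/(1+\pi^2/6)\approx1/2.645$ and showed that it cannot exceed $1/2.11$.

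We first prove distribution-dependent bounds on the optimal profit. The margin on each item is split into a random anchor, whose mean is the item's monopoly profit, and a residual. No mechanism can beat separate sales by more than the expected sum of all residuals but the largest. This sum is controlled by the Laplace transform of the welfare.

We then deduce a distribution-free guarantee: either PBDC or separate sales earns at least $1/2.46$ of the optimal profit, for arbitrary costs. This improves on the best previous constant even when all costs are zero.
\end{abstract}

\section{Introduction}

Consider a monopolist with $n$ items and one customer. The customer's valuations are drawn independently from known distributions, and she values a set of items at the sum of their valuations. The firm pays a production cost for each item it delivers and maximizes expected profit. An optimal mechanism may have to price a great many subsets and lotteries, so it is natural to ask how much is lost by using a simple pricing scheme.

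The two classical schemes are \textit{Pure Components} (PC), with one price per item, and \textit{Pure Bundling} (PB), with one price for everything. Costs hurt PB, since it delivers items that the customer values below cost. \citet{MS21} repaired this with \textit{Pure Bundling with Disposal for Cost} (PBDC), in which the buyer of the bundle may hand back any item and be refunded its cost.

For example, take two items that cost $2$ each and are valued at $0$, $3$ or $4$ with probabilities $1/2$, $1/4$, $1/4$. The best profit is $9/16$ under PB, $1$ under PC, and $1$ under PBDC. Offering either item for $4$ and the pair for $7$ earns $17/16$, so none of the simple schemes is optimal. This paper is about how large such a gap can be.

For costless items, \citet{BILW14} proved that the better of PC and PB earns $1/6$ of the optimum. \citet{MS21} obtained $1/5.2$ and extended the result to arbitrary costs, with PBDC in place of PB. In 2026 the costless guarantee was raised to $1/3.52$ by \citet{Cai26}, to $1/3$ by \citet{GH26}, and to $1/(1+\pi^2/6)\approx1/2.645$ by \citet{Hua26}. The last of these is the best guarantee known to us.

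\subsection{Outline of Theoretical Results}

Our first result is an upper bound on the optimal profit (Theorem~\ref{thm:residual}). Let $X_i$ be the positive part of the valuation minus the cost of item $i$. We write $X_i=Z_i+Y_i$, where the \textit{anchor} $Z_i$ has mean at most the monopoly profit of item $i$. The optimum exceeds the PC profit by at most $\bE[\sum_iY_i-\max_iY_i]$. In the example above this bound equals $17/16$, so it is exact there.

Our second result bounds that expectation through the Laplace transform of the welfare $\sum_iX_i$ (Theorem~\ref{thm:laplace}). The anchors are constructed so that, given $Z_i$, the ratio $X_i/Z_i$ is dominated by an equal-revenue variable. This reduces the comparison between $Y_i$ and $X_i$ to maximizing one explicit function of one variable.

Our main result is that either PBDC or PC earns at least $1/2.46$ of the optimum (Theorem~\ref{thm:main}). With costs, this improves the $1/5.2$ of \citet{MS21}. Without costs, it improves the $1/2.645$ of \citet{Hua26}, and removes about a third of the interval $[2.11,2.645]$ left open there. We do not determine the tight constant.

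\subsection{Further Related Work}

The comparison of PC and PB with the optimal mechanism goes back to \citet{HN17}. The constants $6$ and $5.2$ come from the core-tail decomposition of \citet{LY13}, which we do not use.

The closest work is that of \citet{Hua26}. For costless items he bounds the optimum by the PC revenue plus $\pi^2/6$ times the PB revenue, using the tensorization of entropy. Our proof shares two steps with his. One is to fix all valuations but one and read the mechanism as a one-item mechanism, a device that also appears in \citet{HN17} and \citet{HR17}. The other is to dominate the welfare by an equal-revenue variable. Section~\ref{sec:compare} shows how the constant $\pi^2/6$ arises from a weakened form of our argument.

Giving separate treatment to the customer's favorite item is an idea of \citet{CDW16}. Their duality benchmark implies the costless case of Theorem~\ref{thm:residual} with the full values $X_i$ in place of the residuals $Y_i$. Our anchors come from a concave majorant, as in the ironing of \citet{Mye81}, but taken in prices instead of quantiles. They yield a scale mixture of the kind in Khinchine's representation of unimodal laws \citep{Fel71}. The convexity of the customer's utility is standard \citep{Roc87}. To our knowledge, the new ingredients are the use of random anchors and the comparison in Lemma~\ref{lem:compare}.

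\subsection{Preliminaries}

We use the model of \citet{MS21}. Item $i$ has cost $c_i\ge0$. The valuation vector $x\in\bR^n_{\ge0}$ is drawn from a product distribution $D$ with support $\cX$. Ties are resolved in favor of the firm. We write $a^+=\max\{a,0\}$.

A \textit{mechanism} consists of an allocation $q(x)\in[0,1]^n$ and a payment $s(x)$ such that
\[
x\cdot q(x)-s(x)\ \ge\ \max\{0,\ x\cdot q(x')-s(x')\}\qquad\text{for all }x,x'\in\cX .
\]
The two pricing schemes are as follows.
\begin{enumerate}
\item \underline{PC}: each item has a price, and a set costs the sum of its prices.
\item \underline{PBDC}: there is one price $P$, and a nonempty set $S$ costs $P-\sum_{i\notin S}c_i$.
\end{enumerate}
When all costs vanish, PBDC is PB.

\begin{definition}
Given an instance, define:
\begin{enumerate}
\item $\Rev$, the supremum of $\bE[s(x)-c\cdot q(x)]$ over all mechanisms;
\item $\SRev$ and $\Bdc$, the suprema of expected profit under PC and under PBDC;
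\item the \textit{margins} $X_i=(x_i-c_i)^+$ and the \textit{welfare} $w=\sum_iX_i$;
\item the \textit{monopoly profits} $r_i=\sup_{t\ge0}t\,\bP[X_i\ge t]$.
\end{enumerate}
\end{definition}

Pricing item $i$ at $c_i+t$ with $t>0$ earns $t\,\bP[X_i\ge t]$. Under PBDC with $P=p+\sum_ic_i$ and $p>0$, the customer buys exactly when $w\ge p$, and the firm then earns $p$. Hence
\begin{equation}\label{eq:simple}
\SRev=\sum_{i=1}^nr_i,\qquad\qquad \bP[w\ge p]\le\frac{\Bdc}{p}\quad\text{for all }p>0 .
\end{equation}
We assume that $\SRev$ and $\Bdc$ are finite, as otherwise the main theorem is trivial.

\section{Distribution-dependent Guarantees}\label{sec:dep}

This section states two upper bounds on $\Rev$. Their proofs are in Section~\ref{sec:pf1}.

\begin{definition}\label{def:anchor}
Let $X\ge0$ be a random variable with $r=\sup_{t\ge0}t\,\bP[X\ge t]<\infty$. A random variable $Z\ge0$ is an \textit{anchor} of $X$ if:
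\begin{enumerate}
\item[(A1)] $Z\le X\le Z/U$ almost surely, for some $U$ that is uniform on $(0,1)$ and independent of $Z$;
\item[(A2)] $t\,\bP[X\ge t]+\bE[(Z-t)^+]\le r$ for all $t\ge0$.
\end{enumerate}
\end{definition}

Taking $t=0$ in (A2) gives $\bE[Z]\le r$.

\begin{lemma}\label{lem:anchor}
Every such $X$ has an anchor, on a suitably enlarged probability space.
\end{lemma}

From now on $Z_i$ is an anchor of $X_i$, drawn so that the pairs $(x_i,Z_i)$ are independent across items. We call $Y_i=X_i-Z_i\ge0$ the \textit{residual} of item $i$. Anchors appear only in the analysis, and neither party observes them.

\begin{theorem}\label{thm:residual}
For all costs and all independent valuations,
\[
\Rev\ \le\ \SRev+\bE\Big[\sum_{i=1}^nY_i-\max_iY_i\Big].
\]
\end{theorem}

\begin{example}
In the example of the introduction, $X_i$ is $0$, $1$ or $2$ with probabilities $1/2$, $1/4$, $1/4$, and $r_i=1/2$. The variable $Z_i=\one\{X_i>0\}$ is an anchor. The residual is $1$ with probability $1/4$ and is $0$ otherwise. Theorem~\ref{thm:residual} gives $\Rev\le1+1/16$, so the menu in the introduction is optimal.
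\end{example}

To relate the residuals to the welfare, define
\[
L(y)=\sum_{i=1}^n\bP[Y_i>y],\qquad
\zeta(\ell)=\int_0^\infty\big(L(y)-\ell\big)^+dy,\qquad
\kappa(\lambda)=-\ln\bE[e^{-\lambda w}],
\]
for $y,\ell,\lambda>0$. Since $Y_i\le X_i$, we have
\begin{equation}\label{eq:Ltail}
L(y)\le\min\{n,\ \SRev/y\}.
\end{equation}
So $\zeta$ is finite, and by its definition it is convex and nonincreasing. We also need a family of absolute constants. For $\alpha\ge1$ and $z>0$, let
\[
\psi(z)=\frac{1-e^{-z}}{z},\qquad
\varphi_\alpha(z)=\int_z^{z+\alpha}\psi(t)\,dt-\psi(z),\qquad
\gamma_\alpha=\sup_{z>0}\varphi_\alpha(z).
\]
As $\varphi_\alpha(z)\to0$ when $z\to\infty$, we have $\gamma_\alpha\ge0$. As $\psi$ is decreasing, $\gamma_1=0$.

\begin{theorem}\label{thm:laplace}
For all costs and all independent valuations,
\begin{equation}\label{eq:mix}
\Rev\ \le\ \SRev+\int_0^\infty e^{-\ell}\,\zeta(\ell)\,d\ell .
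\end{equation}
Moreover, for every $\ell>0$ and every $\alpha\ge1$,
\begin{equation}\label{eq:zeta}
\zeta(\ell)\ \le\ \gamma_\alpha\cdot\SRev+\sup_{\lambda>0}\frac{\kappa(\lambda)-\alpha\ell}{\lambda}.
\end{equation}
\end{theorem}

The parameter $\alpha$ may be chosen separately for each $\ell$. Raising it shrinks the welfare term in \eqref{eq:zeta}, at the price of a small multiple of $\SRev$.

\section{Distribution-free Guarantee}\label{sec:free}

We now state the main result, which is proved in Section~\ref{sec:pf2}.

\begin{theorem}\label{thm:main}
For all costs and all independent valuations,
\[
\Rev\ \le\ \SRev+1.46\cdot\max\{\SRev,\Bdc\}.
\]
In particular, the better of PBDC and PC earns at least $\frac{1}{2.46}\cdot\Rev$.
\end{theorem}

The benchmark allows lotteries. The valuations need not be regular, bounded or even integrable.

The theorem advances on earlier work in two ways. First, it lowers the constant for costless items from $1+\pi^2/6$ to $2.46$. The gain comes from the anchors. The part $Z_i$ of a margin is already paid for by $\SRev$, so only the residual has to be charged to the bundle, whereas the bundle is priced against the whole margin.

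Second, the same constant holds under costs. This needs an argument, because $x_i-c_i$ can be negative and optimal revenue is not monotone in the valuations \citep{HR15}. We work with the mechanism for the original instance throughout, and never replace the valuations by larger ones.

\subsection{Upper Bound on the Guarantee}

\citet{Rub16} showed that no guarantee above $1/2$ is possible. \citet{Hua26} constructed a costless instance with independent items on which $\Rev>2.11\cdot\max\{\SRev,\Bdc\}$. Together with Theorem~\ref{thm:main}, this places the best guarantee between $1/2.46$ and $1/2.11$, with or without costs.

\clearpage
\begin{center}{\Large\bf Supplementary Materials}\end{center}

\section{Proofs from Section~\ref{sec:dep}}\label{sec:pf1}

\subsection{Constructing the Anchors}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
If $r=0$, take $Z=0$. Assume now that $r>0$. It suffices to build $(Z,U)$ together with a variable that has the law of $X$. We can then draw $(Z,U)$ from its conditional law given $X$.

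Let $R(t)=t\,\bP[X\ge t]$, an upper semicontinuous function on $[0,\infty)$. Let $\widehat R$ be its least concave nondecreasing majorant. Since $\min\{t,r\}$ is one such majorant, $0\le\widehat R(t)\le\min\{t,r\}$. So $\widehat R$ is continuous, $\widehat R(0)=0$, and the right derivative $\widehat R'_+$ is a right-continuous function that decreases from a value at most $1$ to $0$. Define the law of $Z$ by
\[
\bP[Z>t]=\widehat R'_+(t),\qquad t\ge0 .
\]
Then $\bE[\min\{Z,t\}]=\widehat R(t)$ and $\bE[Z]\le r$. Hence $\bE[(Z-t)^+]=\bE[Z]-\widehat R(t)\le r-R(t)$, which is (A2).

We claim that
\begin{equation}\label{eq:contact}
\widehat R(z)=R(z)\quad\text{for every $z>0$ in the support of $Z$.}
\end{equation}
Suppose that $R(z)<m<\widehat R(z)$ for some $z>0$ and some $m$. Then $R<m<\widehat R$ on a small closed interval centered at $z$. Replacing $\widehat R$ by its chord on that interval gives another concave nondecreasing majorant. By minimality, $\widehat R$ is affine on the interval, so $z$ is outside the support of $Z$. This proves \eqref{eq:contact}.

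Let $U$ be uniform on $(0,1)$ and independent of $Z$, and put $V=Z/U$. For $t>0$,
\[
H(t):=\bP[V\ge t]=\bE[\min\{Z/t,1\}]=\widehat R(t)/t\ \ge\ \bP[X\ge t].
\]
On $(0,\infty)$ the function $H$ is positive, continuous and nonincreasing, with limits $\bP[V>0]$ at $0$ and $0$ at $\infty$. Therefore
\begin{equation}\label{eq:uniform}
\bP[V>0,\ H(V)\le p]=p\qquad\text{for }0\le p\le\bP[V>0].
\end{equation}
Set $g(0)=0$, and $g(v)=\max\{t\ge0:\bP[X\ge t]\ge H(v)\}$ for $v>0$. The maximum exists because $t\mapsto\bP[X\ge t]$ is left-continuous and tends to $0$. For $t>0$,
\begin{equation}\label{eq:event}
\{g(V)\ge t\}=\{V>0,\ H(V)\le\bP[X\ge t]\}.
\end{equation}
By \eqref{eq:uniform}, $g(V)$ has the law of $X$. It remains to check that $Z\le g(V)\le V$ almost surely.

For $t>0$, the event \eqref{eq:event} lies inside $\{V>0,\ H(V)\le H(t)\}$. The latter event contains $\{V\ge t\}$ and has the same probability $H(t)$. So, almost surely, $g(V)\ge t$ implies $V\ge t$. Applying this to all rational $t>0$ gives $g(V)\le V$.

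Finally, suppose that $Z=z>0$, with $z$ in the support of $Z$. Then $V\ge z$, and \eqref{eq:contact} gives $H(V)\le H(z)=\bP[X\ge z]$. Thus $g(V)\ge z$, which completes (A1).
\end{proof}

\subsection{Charging the Anchors to Separate Sales}

The next lemma is the only place where the full strength of (A2) is needed.

\begin{lemma}\label{lem:slice}
Let $Z$ be an anchor of $X$, and let $h:[0,\infty)\to\bR$ be convex, nondecreasing and $1$-Lipschitz. Then $G=Xh'_+(X)-h(X)+h(Z)$ is nonnegative, and $\bE[G]\le r$.
\end{lemma}

\begin{proof}
Let $\mu$ be the measure on $[0,\infty)$ with $\mu([0,t])=h'_+(t)$. Its total mass is at most $1$, and $h(t)=h(0)+\int(t-\tau)^+\mu(d\tau)$. Therefore
\[
G=\int\Big(\tau\,\one\{X\ge\tau\}+(Z-\tau)^+\Big)\,\mu(d\tau).
\]
The integrand is nonnegative. By (A2), its expectation is at most $r$ for each $\tau$. Tonelli's theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:residual}]
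Fix a mechanism $(q,s)$, and write $\Pi(x)=s(x)-c\cdot q(x)$ for its profit. For $v\in\bR^n$, define
\[
u(v)=\max\Big\{0,\ \sup_{x'\in\cX}\big(v\cdot q(x')-\Pi(x')\big)\Big\}.
\]
For $x\in\cX$ and $v=x-c$, the constraints on the mechanism say that
\begin{equation}\label{eq:profit}
u(v)=v\cdot q(x)-\Pi(x).
\end{equation}
Since allocations lie in $[0,1]^n$, the function $u$ is finite, nonnegative and convex on $\bR^n$. It is also nondecreasing and $1$-Lipschitz in each coordinate. By \eqref{eq:profit}, $q(x)$ is a subgradient of $u$ at $x-c$.

Now let $x\sim D$ and $v=x-c$, so that $X_i=v_i^+$. With $e_i$ the $i$th unit vector, put
\[
\delta_i=u(v)-u(v-Y_ie_i)\in[0,Y_i].
\]
By \eqref{eq:profit},
\begin{equation}\label{eq:split}
\Pi(x)=\sum_{i=1}^n\big(v_iq_i(x)-\delta_i\big)+\Big(\sum_{i=1}^n\delta_i-u(v)\Big).
\end{equation}

To bound the second term, let $I$ be an index with the largest residual. Since $u\ge0$, we have $\delta_I\le u(v)$. Hence
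\[
\sum_{i=1}^n\delta_i-u(v)\ \le\ \sum_{i\ne I}\delta_i\ \le\ \sum_{i=1}^nY_i-\max_iY_i .
\]

To bound the first term, let $h_i(t)=u(t,v_{-i})$ for $t\ge0$, and let
\[
G_i=X_i\,(h_i)'_+(X_i)-h_i(X_i)+h_i(Z_i).
\]
We claim that $v_iq_i(x)-\delta_i\le G_i$.

\noindent\textbf{Case 1.} If $v_i\le0$, then $X_i=Z_i=Y_i=0$. So $\delta_i=G_i=0$, while $v_iq_i(x)\le0$.

\noindent\textbf{Case 2.} If $v_i>0$, then $v_i=X_i$ and $\delta_i=h_i(X_i)-h_i(Z_i)$. The subgradient property gives $q_i(x)\le(h_i)'_+(X_i)$, and the claim follows.

The function $h_i$ is determined by $v_{-i}$, which is independent of $(X_i,Z_i)$. Applying Lemma~\ref{lem:slice} conditionally on $v_{-i}$ gives $G_i\ge0$ and $\bE[G_i]\le r_i$.

We have shown that, almost surely,
\[
\Pi(x)\le\sum_{i=1}^nG_i+\Big(\sum_{i=1}^nY_i-\max_iY_i\Big).
\]
Every term on the right is nonnegative, so we may take expectations without any integrability assumption. By \eqref{eq:simple}, this proves the theorem.
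\end{proof}

\subsection{Charging the Residuals to the Welfare}

We next use (A1) to compare a capped residual with the Laplace transform of the whole margin.

\begin{lemma}\label{lem:compare}
Let $Z$ be an anchor of $X$. Let $y>0$, $\alpha\ge1$ and $\lambda=\alpha/y$. Then
\[
\bE[\min\{X-Z,\,y\}]\ \le\ \frac{1-\bE[e^{-\lambda X}]}{\lambda}+\gamma_\alpha r .
\]
\end{lemma}

\begin{proof}
For $a\ge0$ and $t\ge a$, let
\[
F_a(t)=\min\{t-a,\,y\}-\frac{1-e^{-\lambda t}}{\lambda}.
\]
We must show that $\bE[F_Z(X)]\le\gamma_\alpha r$. The function $F_a$ has derivative $1-e^{-\lambda t}\ge0$ on $(a,a+y)$, and it decreases beyond $a+y$. By (A1), it follows that
\[
F_Z(X)\le F_Z\big(\min\{Z/U,\ Z+y\}\big).
\]
If $Z=0$, the right side is $0$. Now condition on $Z=a>0$. The variable $U$ is still uniform, so $\bP[a/U>t]=a/t$ for $t\ge a$. The conditional expectation of the right side is therefore
\begin{align*}
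F_a(a)+\int_a^{a+y}\big(1-e^{-\lambda t}\big)\frac at\,dt
&=-a\,\psi(\lambda a)+a\int_{\lambda a}^{\lambda a+\alpha}\psi(z)\,dz\\
&=a\,\varphi_\alpha(\lambda a)\ \le\ \gamma_\alpha a .
\end{align*}
Averaging over $Z$, and using $\gamma_\alpha\ge0$ and $\bE[Z]\le r$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
Let $N_y$ be the number of residuals that exceed $y$. Then
\[
\sum_{i=1}^nY_i-\max_iY_i=\int_0^\infty(N_y-1)^+\,dy .
\]
By independence and the inequality $1-p\le e^{-p}$,
\begin{align*}
\bE[(N_y-1)^+]&=L(y)-1+\prod_{i=1}^n\big(1-\bP[Y_i>y]\big)\\
&\le L(y)-1+e^{-L(y)}\ =\ \int_0^\infty e^{-\ell}\big(L(y)-\ell\big)^+d\ell .
\end{align*}
Integrating over $y$ and applying Theorem~\ref{thm:residual} gives \eqref{eq:mix}.

For \eqref{eq:zeta}, note that its right side is nonnegative, as one sees by letting $\lambda\to\infty$. So assume that $\zeta(\ell)>0$. The function $L$ is nonincreasing and tends to $0$, so $\{L>\ell\}$ is an interval with endpoints $0$ and some $y\in(0,\infty)$. Thus
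\[
\zeta(\ell)=\int_0^yL(t)\,dt-\ell y=\sum_{i=1}^n\bE[\min\{Y_i,y\}]-\ell y .
\]
Put $\lambda=\alpha/y$, so that $\ell y=\alpha\ell/\lambda$. By the inequality $1-a\le-\ln a$ and independence,
\[
\sum_{i=1}^n\big(1-\bE[e^{-\lambda X_i}]\big)\le-\sum_{i=1}^n\ln\bE[e^{-\lambda X_i}]=\kappa(\lambda).
\]
Summing Lemma~\ref{lem:compare} over the items now gives $\zeta(\ell)\le\gamma_\alpha\SRev+(\kappa(\lambda)-\alpha\ell)/\lambda$.
\end{proof}

\section{Proof of the 1/2.46-Guarantee from Section~\ref{sec:free}}\label{sec:pf2}

If $\SRev=0$, all margins vanish and Theorem~\ref{thm:residual} gives $\Rev\le0$. Otherwise, rescale valuations and costs so that
\[
\max\{\SRev,\Bdc\}=1 .
\]
By \eqref{eq:mix}, it suffices to show that $\int_0^\infty e^{-\ell}\zeta(\ell)\,d\ell\le1.46$. We will bound $\zeta$ at eighteen points and use convexity between them. The only numerical inputs are values, at the points listed, of elementary functions and of the exponential integral $E_1(z)=\int_z^\infty e^{-t}\,dt/t$.

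\subsection{Bounding the Constants $\gamma_\alpha$}

\begin{lemma}\label{lem:gamma}
We have $\gamma_{5/4}\le0.024$ and $\gamma_{3/2}\le0.09$.
\end{lemma}

\begin{proof}
Fix $\alpha>1$. From $\psi(z)=\int_0^1e^{-z\theta}d\theta$ we get
\[
\varphi_\alpha(z)=\int_0^1e^{-z\theta}\beta(\theta)\,d\theta,
\qquad\text{where }\beta(\theta)=\alpha\psi(\alpha\theta)-1 .
\]
The function $\beta$ decreases from $\alpha-1>0$ to $-e^{-\alpha}<0$. Let $\theta_0\in(0,1)$ be its zero, so that $(\theta_0-\theta)\beta(\theta)\ge0$ for all $\theta$. Then
\[
e^{z\theta_0}\varphi'_\alpha(z)=-\int_0^1\theta\,e^{z(\theta_0-\theta)}\beta(\theta)\,d\theta
\]
is nonincreasing in $z$. Suppose that $z_0<z_1$ and $\varphi'_\alpha(z_0)>0>\varphi'_\alpha(z_1)$. It follows that $\varphi'_\alpha$ is positive before $z_0$, negative after $z_1$, and at most $\varphi'_\alpha(z_0)$ in between. Hence
\begin{equation}\label{eq:bracket}
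\gamma_\alpha\le\varphi_\alpha(z_0)+(z_1-z_0)\,\varphi'_\alpha(z_0).
\end{equation}
In closed form,
\begin{align*}
\varphi_\alpha(z)&=\ln(1+\alpha/z)+E_1(z+\alpha)-E_1(z)-\psi(z),\\
\varphi'_\alpha(z)&=\psi(z+\alpha)-\psi(z)+\frac{1-(1+z)e^{-z}}{z^2}.
\end{align*}
To five decimal places, these take the following values.
\[
\begin{array}{c|cc|ccc}
\alpha&z_0&z_1&\varphi_\alpha(z_0)&\varphi'_\alpha(z_0)&\varphi'_\alpha(z_1)\\\hline
5/4&4.4&4.6&0.02377&0.00011&-0.00016\\
3/2&0.9&1.0&0.08972&0.00039&-0.00071
\end{array}
\]
Substituting into \eqref{eq:bracket} gives $\gamma_{5/4}<0.0239$ and $\gamma_{3/2}<0.0898$.
\end{proof}

\subsection{Applying the Bundle Constraint}

Let $T\ge0$ have $\bP[T>t]=1/(1+t)$, so that $1+T$ is the standard equal-revenue variable. By \eqref{eq:simple} and $\Bdc\le1$, the welfare $w$ is stochastically dominated by $1+T$. Therefore
\begin{equation}\label{eq:K}
\kappa(\lambda)\le\lambda+K(\lambda),\qquad\text{where }K(\lambda)=-\ln\bE[e^{-\lambda T}].
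\end{equation}
The function $K$ is concave, by H\"older's inequality. To evaluate it, let
\[
J(\lambda)=\int_0^\infty\frac{e^{-\lambda t}}{1+t}\,dt=e^\lambda E_1(\lambda).
\]
Integration by parts gives $\bE[e^{-\lambda T}]=1-\lambda J(\lambda)$. Since $T$ has density $(1+t)^{-2}$, we also have $\bE[(1+T)e^{-\lambda T}]=J(\lambda)$. Hence
\[
K(\lambda)=-\ln\big(1-\lambda J(\lambda)\big),\qquad
K'(\lambda)=\frac{J(\lambda)}{1-\lambda J(\lambda)}-1 .
\]

\begin{lemma}\label{lem:point}
Suppose that $\lambda_0>0$, $\alpha\ge1$, $\ell>0$ and $b$ satisfy
\begin{equation}\label{eq:row}
\alpha\ell\ge K(\lambda_0)-\lambda_0K'(\lambda_0),\qquad\qquad b\ge K'(\lambda_0)+\gamma_\alpha .
\end{equation}
Then $\zeta(\ell)\le1+b$.
\end{lemma}

\begin{proof}
By concavity, $K(\lambda)\le K(\lambda_0)+(\lambda-\lambda_0)K'(\lambda_0)\le\alpha\ell+\lambda K'(\lambda_0)$ for every $\lambda>0$. With \eqref{eq:K}, this shows that the supremum in \eqref{eq:zeta} is at most $1+K'(\lambda_0)$. The other term in \eqref{eq:zeta} is at most $\gamma_\alpha$, because $\SRev\le1$.
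\end{proof}

Each row $(\lambda_j,\alpha_j,\ell_j,b_j)$ of Table~\ref{tab} satisfies \eqref{eq:row}, by Lemma~\ref{lem:gamma} and $\gamma_1=0$. Thus
\begin{equation}\label{eq:points}
\zeta(\ell_j)\le1+b_j,\qquad j=1,\ldots,18 .
\end{equation}
The last column of the table gives numbers $t_j$ with
\begin{equation}\label{eq:tj}
t_j\ \ge\ (b_{j-1}-b_j)\big(1-e^{-(\ell_{j-1}+\ell_j)/2}\big),\qquad j=2,\ldots,18 .
\end{equation}

\begin{table}[ht]
\centering
\caption{Points at which $\zeta$ is bounded. The columns $K$ and $K'$ are rounded to five places. The columns $\ell_j$, $b_j$ and $t_j$ are rounded upward.}\label{tab}
\medskip
\begin{tabular}{|r|c|cc|c|cc|c|}
\hline
$j$&$\lambda_j$&$K(\lambda_j)$&$K'(\lambda_j)$&$\alpha_j$&$\ell_j$&$b_j$&$t_j$\\
\hline
1&0.02&0.07090&2.67396&3/2&0.0117&2.7640&--\\
2&0.03&0.09594&2.35626&3/2&0.0169&2.4463&0.00452\\
3&0.05&0.13894&1.98115&3/2&0.0266&2.0712&0.00808\\
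4&0.07&0.17611&1.75101&3/2&0.0357&1.8411&0.00706\\
5&0.1&0.22498&1.52292&3/2&0.0485&1.6130&0.00941\\
6&0.15&0.29467&1.28451&3/2&0.0680&1.3746&0.01350\\
7&0.2&0.35478&1.12931&3/2&0.0860&1.2194&0.01151\\
8&0.3&0.45691&0.93061&3/2&0.1185&1.0207&0.01932\\
9&0.5&0.61888&0.71371&3/2&0.1747&0.8038&0.02958\\
10&0.7&0.74839&0.59086&3/2&0.2232&0.6809&0.02218\\
11&1&0.90720&0.47738&3/2&0.2866&0.5674&0.02554\\
12&1.5&1.11592&0.36824&3/2&0.3758&0.4583&0.03076\\
\hline
13&2&1.28250&0.30282&5/4&0.5415&0.3269&0.04834\\
14&3&1.54295&0.22613&5/4&0.6917&0.2502&0.03530\\
15&5&1.91129&0.15236&5/4&0.9196&0.1764&0.04083\\
16&10&2.47258&0.08530&5/4&1.2957&0.1094&0.04487\\
\hline
17&20&3.08721&0.04579&1&2.1715&0.0458&0.05237\\
18&50&3.95053&0.01926&1&2.9877&0.0193&0.02450\\
\hline
\multicolumn{7}{|r|}{$\sum_jt_j$}&0.42767\\
\hline
\end{tabular}
\end{table}

\subsection{Completing the Proof}

Let $\overline\zeta$ be the continuous function that equals $1+b_j$ at each $\ell_j$, is affine between consecutive points, and is constant on $[0,\ell_1]$ and on $[\ell_{18},\infty)$. Since $\zeta$ is convex and nonincreasing, \eqref{eq:points} gives $\zeta\le\overline\zeta$ on $[\ell_1,\infty)$. On $(0,\ell_1)$ it gives $\zeta(\ell)\le\overline\zeta(\ell)+\zeta(\ell)-\zeta(\ell_1)$. Therefore
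\begin{equation}\label{eq:two}
\int_0^\infty e^{-\ell}\zeta(\ell)\,d\ell\ \le\ \int_0^\infty e^{-\ell}\,\overline\zeta(\ell)\,d\ell+\int_0^{\ell_1}\big(\zeta(\ell)-\zeta(\ell_1)\big)\,d\ell .
\end{equation}

For the first integral on the right, integrate by parts. Then apply Jensen's inequality to the concave function $1-e^{-\ell}$ on each interval, and use \eqref{eq:tj}:
\begin{align*}
\int_0^\infty e^{-\ell}\,\overline\zeta(\ell)\,d\ell
&=1+b_{18}+\sum_{j=2}^{18}\frac{b_{j-1}-b_j}{\ell_j-\ell_{j-1}}\int_{\ell_{j-1}}^{\ell_j}\big(1-e^{-\ell}\big)\,d\ell\\
&\le1+b_{18}+\sum_{j=2}^{18}t_j\ =\ 1.44697 .
\end{align*}

For the second integral, use the definition of $\zeta$ and Tonelli's theorem, followed by the bound $L(y)\le1/y$ from \eqref{eq:Ltail}:
\begin{align*}
\int_0^{\ell_1}\big(\zeta(\ell)-\zeta(\ell_1)\big)\,d\ell
&=\frac12\int_0^\infty\min\{L(y),\ell_1\}^2\,dy\\
&\le\frac12\int_0^\infty\min\{1/y,\ell_1\}^2\,dy\ =\ \ell_1\ =\ 0.0117 .
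\end{align*}

The right side of \eqref{eq:two} is thus at most $1.45867<1.46$. By \eqref{eq:mix}, $\Rev\le\SRev+1.46$ in our normalization. This proves Theorem~\ref{thm:main}.\qed

\subsection{Comparison with the Constant $\pi^2/6$}\label{sec:compare}

The following calculation is not needed for Theorem~\ref{thm:main}, but it shows where the improvement comes from. Normalize $\Bdc=1$ and take $\alpha=1$ for every $\ell$. Define $m$ by $1-1/m=e^{-\ell}$. The event $A=\{1+T\le m\}$ has probability $e^{-\ell}$, and $\bE[1+T\mid A]=e^\ell\ln m$. Restricting to $A$ and applying Jensen's inequality gives
\[
\bE[e^{-\lambda w}]\ge\bE[e^{-\lambda(1+T)}]\ge e^{-\ell}\exp\big(-\lambda e^\ell\ln m\big).
\]
So \eqref{eq:zeta} yields $\zeta(\ell)\le-e^{\ell}\ln(1-e^{-\ell})$, and \eqref{eq:mix} becomes
\[
\Rev\ \le\ \SRev+\Bdc\int_0^\infty-\ln(1-e^{-\ell})\,d\ell\ =\ \SRev+\frac{\pi^2}{6}\,\Bdc .
\]
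For costless items this is the inequality of \citet{Hua26}. Theorem~\ref{thm:main} goes further by keeping the exact Laplace transform of $T$ and by allowing $\alpha>1$.

\end{document}
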